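\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Id}{ThickId}
\DeclareMathOperator{\Perf}{\mathsf{perf}}
\DeclareMathOperator{\comod}{\mathsf{comod}}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
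\newcommand{\bP}{\mathbf P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Can}{\mathfrak C}

\numberwithin{equation}{section}

\begin{document}

\title[Realizing noncommutative Balmer spectra]{Realizing noncommutative Balmer spectra by group actions and Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative analogue of Hochster's realization theorem for Balmer spectra. A complete lattice with at most $\aleph_1$ compact elements is the lattice of thick ideals of a rigid monoidal triangulated category if and only if it is distributive and algebraic with compact top. The category can always be taken to be the crossed product of a symmetric one by a free group. The lattice comes from the derived category of comodules over a pointed Hopf algebra if and only if, in addition, its bottom element is prime. Both statements fail at $\aleph_2$. As an application, we give two Hopf algebras whose derived categories have homeomorphic Balmer spectra and non-isomorphic lattices of thick ideals.
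\end{abstract}

\maketitle

\section{Introduction}

The thick ideals of a rigid symmetric monoidal triangulated category $\bK$ are classified by the Thomason subsets of its Balmer spectrum $\Spc\bK$ \cite{Balmer1}, and one knows exactly which classifications can occur. The space $\Spc\bK$ is spectral \cite{BKS}. Conversely, by the theorems of Hochster \cite{Hochster} and Thomason \cite{Thomason}, every spectral space is the Balmer spectrum of the perfect complexes over some commutative ring. In terms of lattices \cite{BKS,KP}, the possible lattices of thick ideals are the distributive algebraic lattices in which the top element is compact and the meet of two compact elements is compact.

The Balmer spectrum of a monoidal triangulated category with no commutativity constraint was introduced in \cite{BKS,NVY1}. Negron and Pevtsova raised the issue of whether it can look different from the spectrum of a commutative category, see \cite[Question 4.2]{NP}. Huang and Vashaw \cite{HV} showed that it can. They described the thick ideals of the crossed product $\bK\rtimes G$ by a group $G$, and found an action of $\mathbb Z$ on the affine plane for which these ideals are not classified by Thomason subsets \cite[Example 7.7]{HV}. De Deyn and Miller \cite{DM} then proved that semiprime thick ideals always correspond to the open subsets of a second space $(\Spc\bK)^\nu$, which is built from $\Spc\bK$ together with the supports of objects. They also characterized the categories for which the theory behaves as it does in the symmetric case.

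These results leave open the range of the noncommutative theory. We address the following questions.
\begin{enumerate}
\item Which lattices are lattices of thick ideals of rigid monoidal triangulated categories?
\item Which of them arise from group actions on symmetric categories, and which arise from Hopf algebras?
\item Does the topological space $\Spc\bK$ determine the lattice of thick ideals, by any rule at all?
\end{enumerate}

We call a complete lattice \emph{admissible} if it is distributive and algebraic and its top element is compact. This is the condition from the symmetric case, with the requirement on meets removed. We call the lattice \emph{local} if $0\neq1$ and the meet of any two nonzero elements is nonzero. We write $\Id(\bK)$ for the lattice of two-sided thick ideals of $\bK$, and $\comod(H)$ for the category of finite-dimensional comodules over a Hopf algebra $H$.

\begin{theorem}[See Theorems \ref{crossed}, \ref{hopf} and \ref{sharp}, and Corollary \ref{notdetermined}]\label{main}
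Let $\kk$ be a field, and let $L$ be a complete lattice with at most $\aleph_1$ compact elements.
\begin{enumerate}
\item There is a left or right rigid monoidal triangulated category $\bK$ with $\Id(\bK)\cong L$ if and only if $L$ is admissible. In that case one can take $\bK=\Perf(R)\rtimes G$, where $R$ is a commutative $\kk$-algebra and $G$ is a free group.
\item There is a tensor category $\bC$ over $\kk$ with $\Id(\Db(\bC))\cong L$ if and only if $L$ is admissible and local. In that case one can take $\bC=\comod(H)$, where $H$ is a pointed Hopf algebra.
\item The bound $\aleph_1$ is optimal in both statements: some local admissible lattice with $\aleph_2$ compact elements is not the lattice of thick ideals of any monoidal triangulated category, rigid or not.
\item There are pointed Hopf algebras $H_1$ and $H_2$ such that the categories $\Db(\comod(H_1))$ and $\Db(\comod(H_2))$ have homeomorphic Balmer spectra and non-isomorphic lattices of thick ideals.
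\end{enumerate}
\end{theorem}

By (1), the construction of \cite{HV} accounts for the Balmer spectra of all rigid categories with at most $\aleph_1$ principal ideals. By (4), the answer to the third question is negative, so the supports cannot be omitted from the classification in \cite{DM}.

The closest earlier results concern rings and lattices. Bergman \cite{Bergman} realized distributive algebraic lattices with countably many compact elements as ideal lattices of locally matricial algebras; see also Goodearl--Wehrung \cite{GW}. Wehrung \cite{Wehrung2} reached $\aleph_1$ using von Neumann regular rings. The method of amalgamating along a ladder, which we use in Section \ref{sec:dyn}, comes from this literature \cite{Dobbertin,Huhn,RTW,Wehrung2}. So do the refinement property and the lattice used for (3), which are due to Wehrung \cite{Wehrung1} and Plo\v s\v cica--T\r uma--Wehrung \cite{PTW}. What we add is an amalgamation of group actions, a family of tensor categories whose derived thick ideals can be computed, and the proof that every monoidal triangulated category satisfies the refinement property.

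We do not characterize the realizable lattices with more than $\aleph_1$ compact elements. Our Hopf algebras are infinite-dimensional, and we prove nothing about the conjecture of Nakano, Vashaw and Yakimov on finite tensor categories \cite[Conjecture E]{NVY3}. Part (2) does show that no description of thick ideals by the spectrum of a commutative ring can extend to all tensor categories.

\section{Monoidal triangular and lattice preliminaries}\label{sec:prelim}

All categories are essentially small, and $\kk$ is an arbitrary field. A \emph{monoidal triangulated category} $\bK$ is a triangulated category with a monoidal structure $(\otimes,\unit)$ which is exact in each variable. We use the following terminology, as in \cite{NVY1,HV}.
\begin{enumerate}
\item A \emph{thick ideal} is a thick subcategory which is closed under tensoring on either side with arbitrary objects. We write $\thick(A)$ and $\langle A\rangle$ for the thick subcategory and the thick ideal generated by $A$. Ideals of the form $\langle A\rangle$ are \emph{principal}.
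\item A proper thick ideal $\bP$ is \emph{prime} if, for thick ideals $\bI$ and $\bJ$, the inclusion $\bI\otimes\bJ\subseteq\bP$ forces $\bI\subseteq\bP$ or $\bJ\subseteq\bP$.
\item The \emph{support} of $A$ is the set $V(A)$ of primes not containing $A$. The \emph{Balmer spectrum} $\Spc\bK$ is the set of primes, with the intersections of supports as closed sets. The same set with the unions of supports as open sets is denoted $(\Spc\bK)^\nu$, as in \cite{DM}.
\item The category $\bK$ is \emph{half-rigid} if all objects have left duals or all objects have right duals. In that case every thick ideal is an intersection of primes \cite[Proposition 4.1.1]{NVY2}.
\item A \emph{tensor category} is a locally finite $\kk$-linear abelian rigid monoidal category with $\operatorname{End}(\unit)=\kk$. Its tensor product is biexact, and a tensor product of nonzero objects is nonzero \cite[Chapter 4]{EGNO}.
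\end{enumerate}

Suppose that a group $G$ acts on an additive monoidal category $\bC$ by monoidal autoequivalences $T_g$. The \emph{crossed product} $\bC\rtimes G$ is the direct sum of copies $\bC\boxtimes g$ of $\bC$, for $g\in G$, with
\[
(A\boxtimes g)\otimes(B\boxtimes h)=(A\otimes T_gB)\boxtimes gh .
\]

\begin{proposition}[{\cite[Lemma 5.1 and Proposition 5.4]{HV}}]\label{HVprop}
Let $G$ act on a monoidal triangulated category $\bK$. Then $\Id(\bK\rtimes G)$ is isomorphic to the lattice of $G$-invariant thick ideals of $\bK$. If $\bK$ is rigid, then so is $\bK\rtimes G$.
\end{proposition}

Now let $L$ be a complete lattice. An element $c$ is \emph{compact} if, whenever $c$ lies below a join, it lies below a finite subjoin. The lattice is \emph{algebraic} if every element is a join of compact elements. An element $p\neq1$ is \emph{prime} if $a\wedge b\le p$ forces $a\le p$ or $b\le p$. Thus $L$ is local exactly when $0$ is prime.

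We write $\Omega(Y)$ for the lattice of open subsets of a space $Y$. By Stone duality \cite[Section V-5]{Compendium}, the admissible lattices are exactly the lattices $\Omega(Y)$ where $Y$ is sober, quasi-compact, and has a basis of quasi-compact open sets. The space $Y$ is recovered as the set of prime elements, the element $a$ corresponding to the open set $\{p: a\not\le p\}$.

The next lemma is well known (compare \cite{BKS,DM}). It gives the easy direction of parts (1) and (2) of Theorem \ref{main}.

\begin{lemma}\label{necessary}
Let $\bK$ be a half-rigid monoidal triangulated category. Then $\Id(\bK)$ is admissible, its compact elements are the principal ideals, and its prime elements are the prime ideals. If $\bK=\Db(\bC)$ for a tensor category $\bC$, then $\Id(\bK)$ is local.
\end{lemma}

\begin{proof}
Directed joins of thick ideals are unions, and $\langle A\rangle\vee\langle B\rangle=\langle A\oplus B\rangle$. So, for any $\bK$, the lattice is algebraic and its compact elements are the principal ideals. These include $\bK=\langle\unit\rangle$.

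The map $\bI\mapsto\{\bP\in\Spc\bK:\bI\not\subseteq\bP\}$ takes joins to unions. It takes finite meets to intersections, since $\bI\otimes\bJ\subseteq\bI\cap\bJ$. It is injective by half-rigidity. Hence $\Id(\bK)$ is distributive. Moreover, since every thick ideal is an intersection of primes, it contains $\bI\otimes\bJ$ if and only if it contains $\bI\cap\bJ$. So the two notions of prime agree.

Finally, $\Db(\bC)$ is rigid, and the K\"unneth formula shows that a tensor product of nonzero objects of $\Db(\bC)$ is nonzero. So its zero ideal is prime.
\end{proof}

\begin{remark}\label{readoff}
Suppose that $\bK$ is half-rigid and $\Id(\bK)\cong\Omega(Y)$ with $Y$ sober. By Lemma \ref{necessary}, we have $(\Spc\bK)^\nu\cong Y$, and the supports are exactly the quasi-compact open subsets of $Y$. Therefore $\Spc\bK$ is the set $Y$, with the intersections of quasi-compact open subsets of $Y$ as its closed sets.
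\end{remark}

We need two facts from lattice theory. By a \emph{finite distributive subsemilattice} of $L$ we mean a finite set $D$ of compact elements which contains $0$, is closed under joins, and is a distributive lattice in the induced order. Meets in $D$ may differ from meets in $L$.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate}
\item \cite[Fact 4]{Pudlak} In a distributive algebraic lattice, every finite set of compact elements lies in a finite distributive subsemilattice.
\item \cite{Ditor} There is a lattice $I$ of cardinality $\aleph_1$ in which every element has finitely many elements below it and at most two lower covers.
\end{enumerate}
\end{proposition}

A lattice as in (2) is called a \emph{$2$-ladder}. We will repeatedly use two properties of the set $J$ of nonzero join-irreducible elements of a finite distributive lattice $D$. Every element of $D$ is the join of the elements of $J$ below it. Also, every $t\in J$ is \emph{join-prime}: if $t\le a\vee b$ with $a,b\in D$, then $t\le a$ or $t\le b$.

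\section{Invariant open sets of group actions}\label{sec:dyn}

A \emph{Boolean space} is a compact Hausdorff totally disconnected space. If a group $G$ acts on a space $X$, we write $\Omega(X)^G$ for the lattice of invariant open subsets. The goal of this section is the following theorem.

\begin{theorem}\label{dynamics}
Let $L$ be an admissible lattice with at most $\aleph_1$ compact elements. Then there are a Boolean space $X$ without isolated points and an action of a free group $G$ on $X$ such that $\Omega(X)^G\cong L$. If $L$ is local, we can arrange that some point of $X$ has a dense orbit.
\end{theorem}

If $L$ has one element, we take $X=\varnothing$. Assume from now on that $0\ne1$. Fix a $2$-ladder $I$ of cardinality $\aleph_1$, and a surjection $i\mapsto s_i$ from $I$ onto the set of compact elements of $L$. Using Proposition \ref{facts}(1), choose recursively finite distributive subsemilattices
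\[
D_i\supseteq\{1,s_i\}\cup\bigcup_{j<i}D_j\qquad(i\in I).
\]
Let $J_i$ be the set of nonzero join-irreducible elements of $D_i$.

If $L$ is local, we also require that $D_i$ have a least nonzero element $e_i$, which then lies in $J_i$. This can be arranged at each step. Indeed, the nonzero elements of a finite distributive subsemilattice $D$ have nonzero meet in $L$, so they all lie above a nonzero compact element $e$. The set $D\cup\{e\}$ is closed under joins. It either equals $D$ or is isomorphic to $D$ with a new bottom element adjoined, so it is distributive.

Let $\Can$ be the Cantor space. We call a map $Z'\to Z$ a \emph{Cantor bundle} if it is isomorphic over $Z$ to the projection $Z\times\Can\to Z$. Cantor bundles are stable under composition and base change, and every homeomorphism of the base lifts to the total space. A homeomorphism is \emph{minimal} if the translates of every nonempty open set cover the space. For example, $x\mapsto x+1$ is a minimal homeomorphism of the $2$-adic integers $\mathbb Z_2\cong\Can$.

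We will construct spaces
\[
X_i=\coprod_{t\in J_i}X_i(t),\qquad X_i(t)\cong\Can .
\]
Let $\lambda_i:X_i\to J_i$ be the function which takes the value $t$ on $X_i(t)$. For $a\in L$, put
\[
X_i[a]:=\{x\in X_i: a\le\lambda_i(x)\}.
\]

\begin{lemma}\label{system}
There is an inverse system $(\pi_{ij}:X_i\to X_j)_{j\le i}$ of spaces of this form, together with a homeomorphism $g_j$ of $X_i$ for every $j\le i$, such that:
\begin{enumerate}
\item[(a)] each $g_j$ preserves each $X_i(t)$, and $g_i$ is minimal on each $X_i(t)$;
\item[(b)] $\pi_{ij}g_m=g_m\pi_{ij}$ whenever $m\le j\le i$;
\item[(c)] for $j<i$ and $t\in J_i$, the map $\pi_{ij}$ restricts to a Cantor bundle $X_i(t)\to X_j[t]$.
\end{enumerate}
If $L$ is local, there are also points $o_i\in X_i(e_i)$ with $\pi_{ij}(o_i)=o_j$.
\end{lemma}

\begin{proof}
We argue by recursion on $i$. For the least element $i$ of $I$, take $X_i(t)=\Can$ with any minimal homeomorphism, and any point $o_i$. Now let $i$ be another element, and suppose that everything has been constructed below $i$. Fix $t\in J_i$.

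We first claim that
\begin{equation}\label{bundle}
\pi_{jm}:X_j[t]\longrightarrow X_m[t]\ \text{ is a Cantor bundle whenever } m<j<i .
\end{equation}
The source is the union of the $X_j(s)$ with $s\ge t$. By (c), each of these is a Cantor bundle over $X_m[s]\subseteq X_m[t]$. So over a piece $X_m(r)$ of $X_m[t]$, the map is a finite disjoint union of Cantor bundles, indexed by the $s\in J_j$ with $t\le s\le r$. There is at least one such $s$, because $r$ is a join of elements of $J_j$ and $t$ is join-prime in $D_i\supseteq D_j$. A nonempty finite disjoint union of Cantor spaces is a Cantor space, and \eqref{bundle} follows.

Let $j$ and $j'$ be the lower covers of $i$, with $j'=j$ if there is only one, and let $l=j\wedge j'$. Define
\[
X_i(t):=\bigl(X_j[t]\times_{X_l[t]}X_{j'}[t]\bigr)\times\Can ,
\]
and let $\pi_{ij}$ and $\pi_{ij'}$ be the projections to $X_j[t]$ and $X_{j'}[t]$. By \eqref{bundle} and base change, both are Cantor bundles. The set $X_j[t]$ is nonempty, because $t\le 1=\bigvee J_j$. Hence $X_i(t)\cong\Can$.

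Every $m<i$ lies below $j$ or $j'$, and we define $\pi_{im}$ as $\pi_{jm}\pi_{ij}$ or $\pi_{j'm}\pi_{ij'}$ accordingly. If $m$ lies below both, then $m\le l$ and the two definitions agree. Property (c) follows from \eqref{bundle} by composition.

It remains to define $g_m$ on $X_i(t)$ for $m\le i$. By (a), the sets $X_j[t]$ and $X_{j'}[t]$ are invariant under the homeomorphisms already defined. There are four mutually exclusive cases.
\begin{itemize}
\item If $m\le l$, let $g_m$ act diagonally on the fiber product and trivially on $\Can$. This is well defined by (b).
\item If $m\le j$ and $m\not\le j'$, choose any lift of $g_m$ along the Cantor bundle $X_i(t)\to X_j[t]$.
\item If $m\le j'$ and $m\not\le j$, choose any lift of $g_m$ along $X_i(t)\to X_{j'}[t]$.
\item If $m=i$, choose any minimal homeomorphism of $X_i(t)$.
\end{itemize}
Then (a) holds. Property (b) holds for $\pi_{ij}$ and $\pi_{ij'}$ by construction, and for the remaining maps by composition.

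In the local case, $e_i\le e_j$ and $e_i\le e_{j'}$, and the points $o_j$ and $o_{j'}$ both lie over $o_l$. We take $o_i=(o_j,o_{j'},c)\in X_i(e_i)$ for any $c\in\Can$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}]
Let $X=\varprojlim X_i$, a Boolean space, with projections $\pi_i:X\to X_i$. The indices $i\ge j$ are cofinal in $I$, so by (b) each $g_j$ defines a homeomorphism of $X$. This gives an action of the free group $G$ on $\{g_j:j\in I\}$.

For $x\in X$, we abbreviate $\lambda_i(\pi_ix)$ to $\lambda_i(x)$. By (c), we have $\lambda_i(x)\le\lambda_j(x)$ when $j\le i$. For $a\in L$, define
\[
O(a):=\{x\in X:\lambda_i(x)\le a\text{ for some }i\in I\}.
\]
This set is open. It is invariant under $g_j$, since the condition can be tested on indices $i\ge j$, where $\lambda_i(g_jx)=\lambda_i(x)$. So $O:L\to\Omega(X)^G$ is an order-preserving map. We show that it is an isomorphism.

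\emph{Step 1: lifting points.} Fix $b\in L$, and consider the closed sets $Z_i=\{x\in X_i:\lambda_i(x)\not\le b\}$. For $j<i$, we have $\pi_{ij}(Z_i)\subseteq Z_j$. Conversely, let $x\in Z_j$. Since $\lambda_j(x)$ is a join of elements of $J_i$, there is $t\in J_i$ with $t\le\lambda_j(x)$ and $t\not\le b$. By (c), the point $x$ lifts to $X_i(t)\subseteq Z_i$. So the $Z_i$ form an inverse system of compact spaces with surjective transition maps. Its limit is $X\setminus O(b)$, and therefore
\begin{equation}\label{onto}
\pi_i\bigl(X\setminus O(b)\bigr)=Z_i\qquad\text{for all }i\in I.
\end{equation}
Taking $b=0$ shows that each $\pi_i$ is surjective. The sets $\pi_i^{-1}(U)$, for $U$ open in some $X_i(t)$, form a basis of $X$. It follows that $X$ has no isolated points.

\emph{Step 2: $O$ reflects the order.} Suppose that $a\not\le b$. There is a compact $c\le a$ with $c\not\le b$. Choose $i$ with $c\in D_i$, and $t\in J_i$ with $t\le c$ and $t\not\le b$. By \eqref{onto}, there is $x\notin O(b)$ with $\lambda_i(x)=t$. Then $x\in O(a)$, so $O(a)\not\subseteq O(b)$.

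\emph{Step 3: $O$ is surjective.} Let $W$ be an invariant open set, and put $B(i,t)=\pi_i^{-1}(X_i(t))$. Since $g_i$ is minimal on $X_i(t)$, we have the implication
\begin{equation}\label{saturate}
\pi_i^{-1}(U)\subseteq W\text{ for some nonempty open }U\subseteq X_i(t)\quad\Longrightarrow\quad B(i,t)\subseteq W .
\end{equation}
Let $a$ be the join of all $t$ such that $B(i,t)\subseteq W$ for some $i$. Applying \eqref{saturate} to basic neighborhoods of points of $W$ gives $W\subseteq O(a)$.

Conversely, let $x\in O(a)$, say $\lambda_i(x)\le a$. Since $\lambda_i(x)$ is compact, we have $\lambda_i(x)\le t_1\vee\dots\vee t_n$, where $B(i_\nu,t_\nu)\subseteq W$ for $1\le\nu\le n$. The lattice $I$ has no greatest element, so we can choose $m$ strictly above $i$ and all the $i_\nu$. The element $t=\lambda_m(x)$ lies below $\lambda_i(x)$ and is join-prime in $D_m$. Hence $t\le t_\nu$ for some $\nu$. By (c), the open set
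\[
U=X_m(t)\cap\pi_{m i_\nu}^{-1}\bigl(X_{i_\nu}(t_\nu)\bigr)
\]
is nonempty, and $\pi_m^{-1}(U)\subseteq B(i_\nu,t_\nu)\subseteq W$. Now \eqref{saturate} gives $x\in B(m,t)\subseteq W$. Thus $W=O(a)$.

Finally, suppose that $L$ is local, and let $o=(o_i)\in X$. Any $a\ne0$ lies above a nonzero element of some $D_i$, and so above $e_i=\lambda_i(o)$. Hence $o$ belongs to every nonempty invariant open set, which means that its orbit is dense.
\end{proof}

For Hopf algebras we will need an action with a fixed point. If $o\in X$, let $\Omega(X,o)$ be the lattice of open subsets of $X$ which are empty or contain $o$.

\begin{corollary}\label{pointed}
Let $L$ be a local admissible lattice with at most $\aleph_1$ compact elements. Then there are an infinite Boolean space $X$, a point $o\in X$, and a group $\Gamma$ of homeomorphisms of $X$ fixing $o$, such that $L$ is isomorphic to the lattice of $\Gamma$-invariant members of $\Omega(X,o)$.
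\end{corollary}

\begin{proof}
Take $X$ and $G$ from Theorem \ref{dynamics}, and let $o$ have a dense orbit. Let $g\in G$, and let $U$ be a clopen set with $U\cap gU=\varnothing$ and $o\notin U\cup gU$. Consider the involution of $X$ which is $g$ on $U$, is $g^{-1}$ on $gU$, and is the identity elsewhere. Let $\Gamma$ be the group generated by all these involutions. It fixes $o$, and two points other than $o$ lie in the same $\Gamma$-orbit if and only if they lie in the same $G$-orbit.

Every nonempty $G$-invariant open set contains $o$ and is $\Gamma$-invariant. Conversely, let $W$ be a $\Gamma$-invariant open set containing $o$. Then $W$ contains the $G$-orbit of each point of $W\setminus\{o\}$. As $o$ is not isolated, $W\setminus\{o\}$ is a nonempty open set, so it meets the $G$-orbit of $o$. Hence $W$ contains that orbit as well, and $W$ is $G$-invariant.
\end{proof}

\section{Realization by crossed product categories}\label{sec:crossed}

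We can now prove the first part of the main theorem.

\begin{theorem}\label{crossed}
Let $L$ be a complete lattice with at most $\aleph_1$ compact elements. The following are equivalent:
\begin{enumerate}
\item $L\cong\Id(\bK)$ for a half-rigid monoidal triangulated category $\bK$;
\item $L$ is admissible;
\item $L\cong\Id(\Perf(R)\rtimes G)$ for a free group $G$ acting on a commutative $\kk$-algebra $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{necessary} shows that (1) implies (2), and Proposition \ref{HVprop} shows that (3) implies (1). Assume (2), and take $X$ and $G$ from Theorem \ref{dynamics}. Let $R$ be the algebra of locally constant functions $X\to\kk$. Then $G$ acts on $R$, and hence on the category $\Perf(R)$ of perfect complexes, and $\Spec R\cong X$ equivariantly.

By \cite[Theorem 3.15]{Thomason}, taking supports identifies thick ideals of $\Perf(R)$ with unions of closed subsets of $X$ having quasi-compact complement. These closed sets are the clopen sets, and their unions are the open sets. The identification is equivariant, so Proposition \ref{HVprop} gives $\Id(\Perf(R)\rtimes G)\cong\Omega(X)^G\cong L$.
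\end{proof}

In topological terms, the answer is Hochster's list of axioms for a spectral space, without the axiom that quasi-compact open sets are closed under intersection.

\begin{corollary}\label{spaces}
Let $Y$ be a space with a basis of cardinality at most $\aleph_1$. Then $Y\cong(\Spc\bK)^\nu$ for a rigid monoidal triangulated category $\bK$ if and only if $Y$ is sober, quasi-compact, and has a basis of quasi-compact open sets.
\end{corollary}

\begin{proof}
Each quasi-compact open set is a finite union of members of the given basis, so $\Omega(Y)$ has at most $\aleph_1$ compact elements. Now apply Lemma \ref{necessary}, Theorem \ref{crossed} and Remark \ref{readoff}.
\end{proof}

\begin{corollary}
Let $\bK$ be a half-rigid monoidal triangulated category with at most $\aleph_1$ principal ideals. Then there is a free group $G$ acting on a commutative $\kk$-algebra $R$, and a homeomorphism $\Spc\bK\cong\Spc(\Perf(R)\rtimes G)$ which identifies the two families of supports.
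\end{corollary}

\begin{proof}
Apply Theorem \ref{crossed} to $L=\Id(\bK)$, and use Remark \ref{readoff}.
\end{proof}

\section{Realization by Hopf algebras}\label{sec:hopf}

Let $X$ be a Boolean space with at least two points, and let $o\in X$. We attach a symmetric tensor category to the pair $(X,o)$.

\begin{definition}
An object of $\bC(X,o)$ is a finite-dimensional $\mathbb Z$-graded vector space $V$, with operators $d_x:V\to V$ of degree $1$ for $x\in X$, such that
\[
d_x^2=0,\qquad d_o=0,\qquad x\mapsto d_x\text{ is locally constant}.
\]
No relation is imposed between the operators at different points. Morphisms are linear maps of degree $0$ which commute with every $d_x$.
\end{definition}

This category is abelian. Tensor products and duals are defined for each $x$ by the usual formulas for complexes. The symmetry, evaluation and coevaluation maps for complexes do not depend on the differential, so they make $\bC(X,o)$ a symmetric tensor category. The top degree part of any object is a subobject. So the simple objects are the one-dimensional spaces $\unit(j)$, placed in degree $j\in\mathbb Z$. When $X$ has two points, we obtain the category of finite-dimensional complexes, which is the category of comodules over the Hopf algebra of Pareigis \cite{Pareigis}.

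A bounded complex $M$ over $\bC(X,o)$ becomes a double complex once we choose one of the operators $d_x$. Taking the total complex defines a monoidal triangulated functor
\[
F_x:\Db(\bC(X,o))\longrightarrow\Db(\kk).
\]
We set $\supp M:=\{x\in X:F_xM\ne0\}$. This set is clopen. Since $d_o=0$, the cohomology of $F_oM$ is the direct sum of the cohomology objects of $M$, up to regrading. In particular, $o\in\supp M$ whenever $M\neq0$.

The main step is to prove that supports detect membership in thick ideals. We begin with the finite case. Let $r\geq 1$, and write $\bC_r=\bC(\{0,1,\dots,r\},0)$. This is the category of finite-dimensional graded modules over
\[
A=\kk\langle d_1,\dots,d_r\rangle/(d_1^2,\dots,d_r^2).
\]
Let $\bA$ be the abelian category of graded $A$-modules which are bounded below and finite-dimensional in each degree. Then $\bC_r$ is a Serre subcategory of $\bA$. A finite-dimensional submodule of $N\in\bA$ embeds in the finite-dimensional quotient $N/N_{>m}$ for large $m$. It follows that $\Db(\bC_r)\to\Db(\bA)$ is fully faithful \cite[Theorem 13.2.8]{KS}. We may therefore compute morphisms using the free modules $A(j)$ generated in degree $j$.

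Let $E\in\bC_r$ be the space with $\kk$ in degrees $0$ and $1$, on which each of $d_1,\dots,d_r$ acts by the identity $\kk\to\kk$. Let $E_i$ be the same space, with $d_i$ acting by the identity and the other operators by zero. These are extensions of $\unit$ by $\unit(1)$. Put $u=\Sigma\unit(1)$, and denote their classes by
\[
y:\unit\to u,\qquad y_i:\unit\to u\quad(1\le i\le r).
\]
For $1\le l\le r$, we have $F_l(u)\cong\kk$. The maps $F_l(y)$ and $F_l(y_l)$ are isomorphisms, while $F_l(y_i)=0$ for $i\ne l$.

\begin{lemma}\label{torsion}
Let $f:\unit\to M$ be a morphism in $\Db(\bC_r)$ with $F_i(f)=0$ for $1\le i\le r$. Then $y^{\otimes n}\otimes f=0$ for some $n$.
\end{lemma}

\begin{proof}
The algebra $A$ has a basis consisting of the words in which no two adjacent letters are equal. So its augmentation ideal is $\bigoplus_iAd_i$, and the left annihilator of $d_i$ is $Ad_i$. The minimal free resolution of $\unit$ therefore has the form
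\[
\cdots\to A(2)^{r}\to A(1)^{r}\to A\to\unit .
\]
For $n\ge1$, it follows that $\Hom(\unit,\Sigma^n\unit(j))$ has dimension $r$ if $j=n$, and is zero otherwise.

Consider the homological functor
\[
h(M)=\varinjlim_n\Hom(\unit,u^{\otimes n}\otimes M),
\]
whose transition maps are given by $y\otimes-$. Identifying $F_i(u)$ with $\kk$ by means of $F_i(y)$, we obtain a morphism of homological functors
\[
h(M)\longrightarrow\bigoplus_{i=1}^rH^0(F_iM).
\]
Let $M=\Sigma^a\unit(b)$. If $a\ne b$, both sides vanish. If $a=b$ and $n+a\geq1$, then $\Hom(\unit,u^{\otimes n}\otimes M)$ has dimension $r$, and its elements $y_i^{\otimes(n+a)}$ map to a basis of the right hand side. So the map is an isomorphism for all $a$ and $b$. These objects generate $\Db(\bC_r)$ as a triangulated category, so it is an isomorphism for every $M$. The hypothesis on $f$ now says that $f$ vanishes in $h(M)$.
\end{proof}

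\begin{lemma}\label{ghost}
Let $E\to M\to M'$ be two morphisms in $\Db(\bC_r)$, each of which is zero on cohomology. Then their composite is zero.
\end{lemma}

\begin{proof}
Modulo the left ideal generated by the $d_i-d_1$ for $2\le i\le r$, a word ending in $d_jd_i$ is congruent to one ending in $d_jd_j$, and so to zero. This left ideal is therefore the kernel of the surjection $A\to E$. The Hilbert series of $A$ is $P(z)=(1+z)/(1-(r-1)z)$, so that of the kernel is $P(z)-(1+z)=(r-1)zP(z)$. Hence the kernel is free on the given generators, and there is a distinguished triangle
\[
A(1)^{r-1}\to A\to E\to\Sigma A(1)^{r-1}
\]
in $\Db(\bA)$. A morphism out of a shifted free module is determined by its effect on cohomology. So $E\to M$ vanishes on $A$, and factors through a map $\Sigma A(1)^{r-1}\to M$. For the same reason, the composite of this last map with $M\to M'$ is zero.
\end{proof}

The next proof uses the cone of an evaluation map, in the manner of Hopkins \cite{Hopkins} and Balmer \cite{Balmer2}.

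\begin{proposition}\label{classification}
The assignment $\bI\mapsto\bigcup_{M\in\bI}\supp M$ is an isomorphism
\[
\Id\bigl(\Db(\bC(X,o))\bigr)\xrightarrow{\ \cong\ }\Omega(X,o).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{detect}
\supp M\subseteq\supp N\quad\Longrightarrow\quad M\in\langle N\rangle .
\end{equation}
If $N=0$, then $o\notin\supp M$ and $M=0$. So assume that $N\neq0$.

There is a continuous surjection $q:X\to\{0,\dots,r\}$, with $r\ge1$ and $q(o)=0$, such that the operators $d_x$ on all terms of $M$ and $N$ depend only on $q(x)$. Pullback along $q$ is an exact monoidal functor $\bC_r\to\bC(X,o)$, it is compatible with supports, and $M$ and $N$ are pulled back from complexes over $\bC_r$. It therefore suffices to prove \eqref{detect} in $\Db(\bC_r)$.

Complete the evaluation map to a distinguished triangle
\[
N^*\otimes N\longrightarrow\unit\xrightarrow{\ \eta\ }Q\longrightarrow\Sigma(N^*\otimes N).
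\]
The evaluation map of a nonzero object of $\Db(\kk)$ is a split epimorphism. Hence $F_i(\eta)=0$ for all $i\in\supp N$. In particular $F_0(\eta)=0$, so $\eta\otimes B$ is zero on cohomology for every object $B$. By Lemma \ref{ghost}, the morphism
\[
\eta\otimes\eta\otimes E:\ E\to Q\otimes E\to Q\otimes Q\otimes E
\]
is zero.

Let $\overline{\bK}=\Db(\bC_r)/\langle N\rangle$ be the Verdier quotient, which is again monoidal. In $\overline{\bK}$ the map $\eta$ is invertible. Therefore $E\cong0$ in $\overline{\bK}$, and so $y$ is invertible in $\overline{\bK}$.

For each $i$, either $F_iM=0$ or $i\in\supp N$. In both cases $F_i(\eta\otimes M)=0$. The morphism $f:\unit\to Q\otimes M\otimes M^*$ adjoint to $\eta\otimes M$ is then also killed by every $F_i$. By Lemma \ref{torsion} and the invertibility of $y$, we have $f=0$ in $\overline{\bK}$. Thus $\eta\otimes M$ is both zero and invertible in $\overline{\bK}$. So $M\cong0$ there, which proves \eqref{detect}.

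We return to a general $X$. Every clopen set $U$ containing $o$ is a support: take $\kk$ in degrees $0$ and $1$, with $d_x=0$ for $x\in U$ and $d_x$ the identity for $x\notin U$. Each $W\in\Omega(X,o)$ is a union of such sets $U$. Hence $W$ is the image of the thick ideal $\{M:\supp M\subseteq W\}$.

Finally, let $\bI$ be a thick ideal with image $W$, and suppose that $\supp M\subseteq W$. By compactness, $\supp M\subseteq\supp N$ for a finite direct sum $N$ of objects of $\bI$. By \eqref{detect}, $M\in\bI$. So $\bI=\{M:\supp M\subseteq W\}$, and the two order-preserving maps are mutually inverse.
\end{proof}

\begin{theorem}\label{hopf}
Let $L$ be a complete lattice with at most $\aleph_1$ compact elements. The following are equivalent:
\begin{enumerate}
\item $L\cong\Id(\Db(\bC))$ for a tensor category $\bC$ over $\kk$;
\item $L$ is admissible and local;
\item $L\cong\Id(\Db(\comod(H)))$ for a pointed Hopf algebra $H$ over $\kk$.
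\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{necessary} shows that (1) implies (2). A pointed Hopf algebra has bijective antipode, so (3) implies (1). Assume (2), and take $X$, $o$ and $\Gamma$ from Corollary \ref{pointed}. The group $\Gamma$ acts strictly on $\bC(X,o)$ by tensor autoequivalences: $T_\gamma V$ is the graded space $V$, with the operator $d_{\gamma^{-1}x}$ at the point $x$. Let
\[
\bC=\bC(X,o)\rtimes\Gamma .
\]
This is a tensor category. Since $T_\gamma$ does not change the underlying vector space, the functor $\bigoplus_\gamma V_\gamma\boxtimes\gamma\mapsto\bigoplus_\gamma V_\gamma$ to vector spaces is exact, faithful and monoidal. By Tannaka reconstruction \cite[Theorem 5.4.1]{EGNO}, we have $\bC\simeq\comod(H)$ for a Hopf algebra $H$. The simple objects $\unit(j)\boxtimes\gamma$ are one-dimensional, so $H$ is pointed.

We have $\Db(\bC)=\Db(\bC(X,o))\rtimes\Gamma$ and $\supp T_\gamma M=\gamma(\supp M)$. By Propositions \ref{HVprop} and \ref{classification}, the lattice $\Id(\Db(\bC))$ is isomorphic to the lattice of $\Gamma$-invariant members of $\Omega(X,o)$. This lattice is $L$.
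\end{proof}

\section{An obstruction to realization}\label{sec:obstruction}

The intersection of two principal ideals need not be principal. Nevertheless, tensor products of objects provide principal ideals inside such intersections, and they can be chosen coherently. The resulting condition is the \emph{weak uniform refinement property} of \cite[Section 1]{PTW}, at the top element.

\begin{definition}
An algebraic lattice with compact top \emph{satisfies WURP at $1$} if the following holds. For all families $(a_i)$ and $(b_i)$ of compact elements with $a_i\vee b_i=1$ for every $i$, there are compact elements $c_{ij}$ such that, for all $i,j,k$,
\[
c_{ij}\le a_i\wedge b_j,\qquad c_{ij}\vee a_j\vee b_i=1,\qquad c_{ik}\le c_{ij}\vee c_{jk}.
\]
\end{definition}

\begin{proposition}\label{wurp}
For every monoidal triangulated category $\bK$, the lattice $\Id(\bK)$ satisfies WURP at $1$.
\end{proposition}

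\begin{proof}
The tensor product is exact in each variable, so the thick subcategory generated by two thick ideals is a thick ideal. Since $a_i\vee b_i=\bK$, we can therefore choose objects $A_i\in a_i$ and $B_i\in b_i$ with $\unit\in\thick(A_i\oplus B_i)$. Put
\[
c_{ij}=\langle A_i\otimes B_j\rangle .
\]
These ideals are compact, and $c_{ij}\subseteq a_i\cap b_j$.

The object $\unit\cong\unit\otimes\unit$ lies in the thick subcategory generated by $(A_i\oplus B_i)\otimes(A_j\oplus B_j)$. Of the four summands, $A_i\otimes A_j$ lies in $a_j$, the summand $A_i\otimes B_j$ lies in $c_{ij}$, and the other two lie in $b_i$. Hence $c_{ij}\vee a_j\vee b_i=\bK$.

Lastly,
\[
A_i\otimes B_k\cong A_i\otimes\unit\otimes B_k\in\thick\bigl((A_i\otimes B_j\otimes B_k)\oplus(A_i\otimes A_j\otimes B_k)\bigr).
\]
The first summand lies in $c_{ij}$ and the second in $c_{jk}$. So $c_{ik}\subseteq c_{ij}\vee c_{jk}$.
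\end{proof}

\begin{theorem}\label{sharp}
There is a local admissible lattice with $\aleph_2$ compact elements which is not isomorphic to $\Id(\bK)$ for any monoidal triangulated category $\bK$.
\end{theorem}

\begin{proof}
Let $L_0$ be the lattice of congruences of the free bounded lattice on $\aleph_2$ generators. Like the congruence lattice of any lattice, it is distributive and algebraic. Its compact elements are the finitely generated congruences, of which there are $\aleph_2$. Its top element is generated by the pair $(0,1)$, and so is compact. By \cite[Corollary 4.1]{PTW}, $L_0$ does not satisfy WURP at $1$.

Let $L$ be obtained from $L_0$ by adjoining a new bottom element. Then $L$ is local and admissible. It also fails WURP at $1$: for families $(a_i)$ and $(b_i)$ in $L_0$, a solution $(c_{ij})$ in $L$ would give a solution in $L_0$ on replacing the new bottom element by the old one. Now apply Proposition \ref{wurp}.
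\end{proof}

\section{Examples of Balmer spectra}\label{sec:examples}

We first consider classifications by specialization-closed sets, the kind obtained in \cite{HV} from group actions on categories with Noetherian spectrum.

\begin{example}
Let $P$ be a poset of cardinality at most $\aleph_1$ which satisfies the descending chain condition. Suppose that $P$ has finitely many maximal elements, and that every element lies below one of them. The lattice of down-sets of $P$ is admissible, with at most $\aleph_1$ compact elements. Its prime elements are the complements of the nonempty downward directed up-sets. By the chain condition, these are the sets $\{z:z\not\ge p\}$ for $p\in P$.

Theorem \ref{crossed} therefore gives a rigid category $\bK$ whose poset of prime ideals is $P$, and whose thick ideals correspond to all the specialization-closed subsets of $\Spc\bK$. If $P$ has a least element, then Theorem \ref{hopf} allows us to take $\bK=\Db(\comod(H))$.
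\end{example}

We end by showing that a single spectrum can carry two different classifications.

\begin{corollary}\label{notdetermined}
There are pointed Hopf algebras $H_1$ and $H_2$ over $\kk$ such that the categories $\bK_i=\Db(\comod(H_i))$ satisfy
\[
\Spc\bK_1\cong\Spc\bK_2\qquad\text{and}\qquad\Id(\bK_1)\not\cong\Id(\bK_2).
\]
\end{corollary}

\begin{proof}
Consider the countable poset
\[
Z=\{\bot\}\ \sqcup\ \{z_m:m\in\mathbb N\cup\{\infty\}\}\ \sqcup\ \{p_n,q_n:n\in\mathbb N\}\ \sqcup\ \{\top\}.
\]
Here $\bot$ is the least element, $\top$ is the greatest, and the only other relations are $z_m<p_n$ and $z_m<q_n$ for $n\le m\le\infty$. Write ${\downarrow}z$ for the down-set generated by $z$, and put
\[
T_n=\{\bot\}\cup\{z_m:n\le m\le\infty\}\qquad(n\in\mathbb N).
\]
We define two topologies on $Z$. The open sets of $Y_1$ are all the down-sets. The open sets of $Y_2$ are the down-sets which, if they contain $z_\infty$, contain $z_m$ for all but finitely many $m$.

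The sets ${\downarrow}z$ for $z\in Z$ form a basis of quasi-compact open sets of $Y_1$. The sets ${\downarrow}z$ for $z\ne z_\infty$, together with the sets $T_n$, form a basis of quasi-compact open sets of $Y_2$. Both spaces are quasi-compact, since $Z={\downarrow}\top$. In both, every nonempty open set contains $\bot$.

Both spaces are also sober. They are $T_0$, and each of the four displayed parts of $Z$ is a Hausdorff subspace whose union with the preceding parts is open. Given an irreducible closed set $F$, consider the first part which meets $F$. The intersection is open in $F$, so it is irreducible and dense in $F$. Being Hausdorff, it is a single point, and this is a generic point of $F$.

Thus $\Omega(Y_1)$ and $\Omega(Y_2)$ are local admissible lattices with countably many compact elements. Theorem \ref{hopf} provides $H_1$ and $H_2$ with $\Id(\bK_i)\cong\Omega(Y_i)$. Arbitrary intersections of open sets are open in $Y_1$, whereas $\bigcap_nT_n$ is not open in $Y_2$. So these sober spaces are not homeomorphic, and the two lattices are not isomorphic.

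By Remark \ref{readoff}, $\Spc\bK_i$ is the set $Z$, and its closed sets are generated under finite unions and arbitrary intersections by the above basis of $Y_i$. Since
\[
T_n={\downarrow}p_n\cap{\downarrow}q_n\qquad\text{and}\qquad{\downarrow}z_\infty=\bigcap_nT_n ,
\]
the two bases generate the same closed sets.
\end{proof}

\end{document}
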